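\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita(#1;#2)}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\LL}{\mathbb{L}}
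\newcommand{\res}{\mathbin{\restriction}}

\begin{document}

\title[Critical points]{Short proofs for the critical points between varieties generated by subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Gillibert proved that $\crit{\cV}{\Var(\Sub F^n)}\ge\aleph_2$ for every field~$F$, whenever $\cV$ is a finitely generated variety of modular lattices whose simple members have length at most~$n$. We derive this theorem, in its general form, from the Jordan--H\"older Theorem and linear algebra.

We then give a one-page argument for the matching upper bound: $\crit{\cM_n}{\cW}\le\aleph_2$ for every finitely generated lattice variety~$\cW$ that omits~$M_n$. It uses neither liftings of diagrams nor condensates. Gillibert's equalities
\[
\crit{\cM_n}{\Var(\Sub F^3)}=\crit{\Var(\Sub E^3)}{\Var(\Sub F^3)}=\aleph_2,
\]
for finite fields with $\card E>\card F$ and for $2+\card F\le n\le\omega$, follow, together with their analogues in every dimension at least two.
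\end{abstract}

\maketitle

\section{Introduction}

For a lattice~$L$, let $\Con L$ be its congruence lattice and $\Conc L$ the $(\vee,0)$-semilattice of its finitely generated congruences. Each of the two determines the other. For varieties $\cV$ and~$\cW$, the \emph{critical point} $\crit{\cV}{\cW}$ is the least cardinality of a semilattice $\Conc L$, with $L\in\cV$, that is isomorphic to no $\Conc B$ with $B\in\cW$. It is $\infty$ if there is no such semilattice.

Let $M_n$ be the lattice of length two with $n$ atoms, let $\cM_n$ be the variety it generates, and let $\Sub F^n$ be the lattice of subspaces of~$F^n$. M.~Plo\v s\v cica \cite{Pl00,Pl03} showed that the bounded versions of $\cM_n$ and $\cM_m$, for $n>m\ge3$, have critical point~$\aleph_2$. P.~Gillibert \cite{G2} found a general lower bound for modular varieties \cite[Theorem~3.11]{G2}, and proved that it is attained in the cases listed in the abstract and in several others. We reprove that lower bound and all the equalities $\crit{\cV}{\cW}=\aleph_2$ of~\cite{G2}.

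The lower bound is the subject of Section~\ref{S:lower}. The proof in~\cite{G2} passes from lattices to Wehrung's dimension monoids~\cite{WDim}, then to ordered groups, and then, by lifting a diagram indexed by a $2$-ladder along~$K_0$, to regular rings. A further argument about ideals deals with unbounded lattices. We keep Gillibert's matrix algebras, but compare them with the lattice directly: prime intervals are counted on one side, and ranks on the other. The intermediate theories are then not needed, and the bounded and unbounded cases have the same proof. The remaining devices are classical. Making a square commute by conjugation is familiar from Elliott~\cite{Elliott}, see also \cite[Theorem~15.23]{Goodearl}. Reaching $\aleph_1$ through countable stages is modelled on Ditor~\cite{Ditor} and on Goodearl and Handelman \cite[Theorem~1.5]{GoHa}.

The larger saving is in the upper bound, proved in Section~\ref{S:upper}. In~\cite{G2} it rests on the norm-coverings, condensates and diagram lifting theorem of~\cite{G1}, and on an analysis of lattices of length three. Gillibert later proved a much more general bound~\cite{G3}, which contains our Corollary~\ref{C:upper}, by means of larger diagrams and a theory of partial liftings. We work instead with a free lattice and a free set theorem, as in \cite{PTW,Pl00}; this method goes back to Wehrung~\cite{NonMeas}. From~\cite{G2} we take the idea of checking the relations of~$M_n$ two atoms at a time, and from~\cite{G3} that of working in a prime interval. The step that we have not seen elsewhere is Lemma~\ref{L:prime}. It chooses a simple quotient of \emph{greatest length} in a suitable family, so that one interval stays prime in all nearby members of the family. A copy of $M_n$ can then be written down at once.

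\section{Basic concepts}\label{S:basic}

We write $\lh(L)$ for the length of a lattice~$L$, and $a\prec b$ if the interval $[a,b]$ is \emph{prime}, that is, has exactly two elements. The congruence generated by $(a,b)$ is $\Theta(a,b)$. Recall that a lattice congruence is determined by the pairs $a\le b$ that it contains. The sets of two-element subsets and of finite subsets of~$X$ are $[X]^2$ and $[X]^{<\omega}$.

The atoms of $M_n$ are denoted by $a_1,\dots,a_n$. For $n\ge3$ this lattice is simple. The lattice $M_{m,m}$, of length three, is obtained from two copies of~$M_m$ by identifying an upper edge of one with a lower edge of the other. It generates the variety~$\cM_{m,m}$. By J\'onsson's Lemma~\cite{Jonsson}, if $N$ is a finite lattice, then every simple member of the variety $\Var(N)$ generated by~$N$ is a quotient of a sublattice of~$N$.

For a lattice variety~$\cV$, let $\cV^0$ and $\cV^{0,1}$ consist of its members with zero and of its bounded members, respectively, the bounds being treated as constants.

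\begin{remark}\label{R:bounds}
If $\cK$ is a class of bounded lattices, then $\Var(\cK)^{0,1}$ is the variety of bounded lattices generated by~$\cK$, written $\Var_{0,1}(\cK)$ in~\cite{G2}. Indeed, let a nontrivial bounded lattice~$B$ be a quotient of a sublattice~$C$ of a product~$N$ of members of~$\cK$. Then $C\times\{0\}\times\{1\}$, together with the bounds of~$N^3$, is a $0,1$-sublattice of~$N^3$ that maps onto~$B$. In the same way $\Var(\cK)^0=\Var_0(\cK)$.
\end{remark}

Intervals $[a\wedge b,a]$ and $[b,a\vee b]$ are \emph{transposed}, and \emph{projectivity} is the equivalence relation generated by transposition. Let $K$ be a modular lattice of finite length, and let $P(K)$ be the set of projectivity classes of its prime intervals. We use two textbook facts, see \cite{Birkhoff} or \cite[Chapters~III and~IV]{GLT}.
\begin{itemize}
\item[(JH)] For $a\le b$ in~$K$ and $p\in P(K)$, all maximal chains of $[a,b]$ have the same number of steps in~$p$. In particular $P(K)$ is finite.
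\item[(C)] Sending a congruence to the set of classes that it collapses is an isomorphism from $\Con K$ onto the lattice of all subsets of~$P(K)$.
\end{itemize}

Rings and their homomorphisms need not be unital. A ring~$R$ is \emph{regular} if $x\in xRx$ for all $x\in R$. Its principal right ideals then form a lattice $\LL(R)$ with zero, which is bounded if $R$ is unital. An embedding $\varphi\colon R\to S$ of regular rings induces a lattice embedding $\LL(\varphi)\colon xR\mapsto\varphi(x)S$, see \cite[Section~3.2]{FrHa}. A finite product $R=\prod_p\Mat_{d_p}(F)$ of full matrix algebras over a field~$F$ is regular, and taking column spaces gives
\begin{equation}\label{E:columns}
\LL(R)\cong\prod_p\Sub F^{d_p}.
\end{equation}
The factors on the right are simple lattices. A directed union of such algebras~$R$ is called \emph{locally matricial}; it is again regular.

\section{Lower bounds for critical points}\label{S:lower}

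Fix a field~$F$. The letters $K$, $K'$, $K''$ stand for modular lattices of finite length, and $K\subseteq K'$ means that $K$ is a sublattice of~$K'$.

A \emph{weight} on~$K$ is a map $w\colon P(K)\to\omega$. For $a\le b$, let $w(a,b)$ be the sum of the weights of the steps of a maximal chain of $[a,b]$. This is well defined by~(JH). Let $\theta_w$ be the congruence that collapses exactly the classes of weight zero. Thus it collapses $[a,b]$ if and only if $w(a,b)=0$.

\begin{lemma}\label{L:restriction}
Let $K\subseteq K'$ and let $w$ be a weight on~$K'$. There is a unique weight $w\res K$ on~$K$ such that $(w\res K)(a,b)=w(a,b)$ for all $a\le b$ in~$K$.
\end{lemma}

\begin{proof}
By modularity, $t\mapsto t\vee b$ is an isomorphism from $[a\wedge b,a]$ onto $[b,a\vee b]$ in~$K'$, and it sends each prime interval to a transpose. Hence $w(a\wedge b,a)=w(b,a\vee b)$. So $w(-,-)$ is constant on each class in~$P(K)$, and this defines $w\res K$. The required equality follows by adding along a maximal chain of $[a,b]$ in~$K$.
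\end{proof}

\begin{definition}
For $p\in P(K)$, let $d_p$ be the number of steps in~$p$ of a maximal chain of~$K$. Put
\[
R_K=\prod_{p\in P(K)}\Mat_{d_p}(F),\qquad \rk_w(x)=\sum_{p\in P(K)}w(p)\rk(x_p),
\]
for $x\in R_K$ and a weight~$w$ on~$K$, where $\rk$ is the rank of a matrix. For $K\subseteq K'$, an $F$-algebra homomorphism $\varphi\colon R_K\to R_{K'}$ is \emph{admissible} if
\begin{equation}\label{E:adm}
\rk_w(\varphi(x))=\rk_{w\res K}(x)\quad\text{for all $x\in R_K$ and all weights $w$ on $K'$.}
\end{equation}
\end{definition}

Inner automorphisms are admissible, and so are composites of admissible maps. Admissible maps are injective: if $w$ is the constant weight~$1$, then all values of $w\res K$ are positive.

\begin{lemma}\label{L:maps}
Let $K\subseteq K'\subseteq K''$.
\begin{enumerate}
\item There is an admissible map $R_K\to R_{K'}$. If $K$ and $K'$ have the same bounds, then every such map is unital.
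\item If $\psi\colon R_K\to R_{K'}$ and $\chi\colon R_K\to R_{K''}$ are admissible, then $\chi=\varphi\psi$ for some admissible $\varphi\colon R_{K'}\to R_{K''}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $q\in P(K')$, let $\delta_q$ be the characteristic function of~$\{q\}$, and put $m_{q,p}=(\delta_q\res K)(p)$. Both sides of~\eqref{E:adm} are additive in~$w$, so admissibility says that $\rk(\varphi(x)_q)=\sum_p m_{q,p}\rk(x_p)$ for all~$q$ and~$x$. Now
\begin{equation}\label{E:room}
\sum_p m_{q,p}d_p=\delta_q(0_K,1_K)\le\delta_q(0_{K'},1_{K'})=d_q.
\end{equation}
So we can take for $\varphi(x)_q$ the block diagonal matrix with $m_{q,p}$ copies of each~$x_p$, completed by zeros. If the bounds agree, then \eqref{E:room} is an equality. In that case, for any admissible~$\varphi$, each idempotent $\varphi(1)_q$ has full rank, so $\varphi(1)=1$.

(2) Take any admissible $\varphi_0\colon R_{K'}\to R_{K''}$. For $q\in P(K'')$, the $q$-th components of $\chi$ and of $\varphi_0\psi$ give two $R_K$-module structures on~$F^{d_q}$. Each is a direct sum of a subspace annihilated by~$R_K$ and of copies of the simple modules~$F^{d_p}$. The multiplicity of the $p$-th simple module is the rank with which a rank one idempotent of the $p$-th factor acts. By admissibility it is the same for both structures, so the two modules are isomorphic. Therefore $\chi=\iota\varphi_0\psi$ for an inner automorphism~$\iota$ of~$R_{K''}$. Put $\varphi=\iota\varphi_0$.
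\end{proof}

\begin{lemma}\label{L:congruences}
There are isomorphisms $\gamma_K\colon\Con K\to\Con\LL(R_K)$ with the following property. If $\varphi\colon R_K\to R_{K'}$ is admissible and $\theta\in\Con K'$, then the restriction of $\gamma_{K'}(\theta)$ along $\LL(\varphi)$ is $\gamma_K(\theta\res K)$.
\end{lemma}

\begin{proof}
For a weight~$w$ on~$K$, let $\hat\theta_w$ be the kernel of the projection of $\LL(R_K)$ onto the factors in~\eqref{E:columns} with $w(p)\ne0$. All congruences of a finite product of simple lattices are kernels of projections. So, by~(C), the rule $\gamma_K(\theta_w)=\hat\theta_w$ defines an isomorphism.

A pair $xR_K\subseteq yR_K$ lies in~$\hat\theta_w$ if and only if $\rk_w(x)=\rk_w(y)$. Hence, for a weight $w$ on~$K'$, the congruence $\hat\theta_w$ restricts to $\hat\theta_{w\res K}$ by~\eqref{E:adm}, while $\theta_w$ restricts to $\theta_{w\res K}$ by Lemma~\ref{L:restriction}.
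\end{proof}

Now let $L$ be a modular lattice whose finitely generated sublattices have finite length.

\begin{definition}
A \emph{chart} of an $F$-algebra~$A$ is a pair $(K,e)$, where $K$ is a finitely generated sublattice of~$L$ containing whichever bounds $L$ has, and $e\colon R_K\to A$ is an embedding of algebras. We write $(K,e)\le(K',e')$ if $K\subseteq K'$ and $e=e'\varphi$ for an admissible~$\varphi$. An \emph{atlas} of~$A$ is a nonempty upward directed set of charts whose ranges cover~$A$.
\end{definition}

\begin{lemma}\label{L:step}
Let $A$ have a countable atlas and let $a\in L$. Then this atlas is contained in a countable atlas of an extension of~$A$, having a chart $(K,e)$ with $a\in K$.
\end{lemma}

\begin{proof}
Choose a cofinal sequence $(K_0,e_0)\le(K_1,e_1)\le\cdots$ in the atlas, and write $e_i=e_{i+1}\varphi_i$. Then $A$ is the direct limit of the~$R_{K_i}$ along the~$\varphi_i$. Let $K'_i$ be generated by $K_i\cup\{a\}$. By Lemma~\ref{L:maps} there are admissible maps $\psi_i\colon R_{K_i}\to R_{K'_i}$, and then admissible maps $\varphi'_i\colon R_{K'_i}\to R_{K'_{i+1}}$ such that
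\[
\varphi'_i\psi_i=\psi_{i+1}\varphi_i\quad\text{for all }i<\omega.
\]
Let $A'$ be the direct limit of the~$R_{K'_i}$ along the~$\varphi'_i$, with canonical embeddings~$e'_i$. The $\psi_i$ induce an embedding of~$A$ into~$A'$, which we regard as an inclusion. Then $e_i=e'_i\psi_i$, that is, $(K_i,e_i)\le(K'_i,e'_i)$. So adding the charts $(K'_i,e'_i)$ to the given atlas yields an atlas of~$A'$.
\end{proof}

In view of Remark~\ref{R:bounds}, the next statement contains all of \cite[Theorem~3.11]{G2}.

\begin{theorem}\label{T:lower}
Let $\cV$ be a variety of modular lattices, with or without bounds, whose finitely generated members have finite length. Let $\cW$ be either $\Var(\Sub F^n\mid n<\omega)$, or $\Var(\Sub F^n)$ for an integer~$n$ that bounds the lengths of the simple members of~$\cV$ of finite length.

For every $L\in\cV$ with $\card\Conc L\le\aleph_1$ there is a locally matricial $F$-algebra~$A$, unital if $L$ is bounded, such that $\LL(A)\in\cW$ and $\Con\LL(A)\cong\Con L$. Hence $\crit{\cV}{\cW^0}\ge\aleph_2$, and $\crit{\cV}{\cW^{0,1}}\ge\aleph_2$ if $\cV$ is a variety of bounded lattices.
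\end{theorem}

\begin{proof}
Take an elementary sublattice of~$L$, of cardinality at most~$\aleph_1$, that contains a finite generating set of each compact congruence. Its congruence semilattice is isomorphic to $\Conc L$, because a relation $(a,b)\in\bigvee_{i<k}\Theta(s_i,t_i)$ is expressed by a disjunction of existential formulas. So we may assume that $L=\{c_\alpha\mid\alpha<\omega_1\}$.

Start with any algebra~$R_K$ and the single chart $(K,\mathrm{id})$. Apply Lemma~\ref{L:step} to each~$c_\alpha$ in turn, taking unions of algebras and of atlases at limit stages. The atlas is countable at all stages before~$\omega_1$. At stage~$\omega_1$ we obtain a locally matricial algebra~$A$ with an atlas whose lattices~$K$ cover~$L$. If $L$ is bounded, then $A$ is unital by Lemma~\ref{L:maps}(1).

As $(K,e)$ runs over the atlas, $L$ is the directed union of the lattices~$K$, and $\LL(A)$ is the directed union of the copies of $\LL(R_K)$ given by~$\LL(e)$. A congruence of a directed union is the same thing as a family of congruences of its terms, compatible under restriction. Thus $\Con L\cong\Con\LL(A)$ by Lemma~\ref{L:congruences}.

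Finally, let $p\in P(K)$. The quotient of~$K$ that collapses all classes except~$p$ is simple by~(C), has finite length, belongs to~$\cV$, and contains a chain of length~$d_p$. So $\Sub F^{d_p}\in\cW$ for either choice of~$\cW$. By~\eqref{E:columns}, every $\LL(R_K)$ belongs to~$\cW$, and hence so does~$\LL(A)$.
\end{proof}

\section{An upper bound for critical points}\label{S:upper}

We need one case of a theorem of Hajnal and M\'at\'e~\cite{HajMat}, which is also used in \cite{Pl00} and~\cite{G2}. A proof is included for completeness.

\begin{proposition}\label{P:free}
Let $\card Y=\aleph_2$, let $f\colon[Y]^2\to[Y]^{<\omega}$, and let $n<\omega$. There are distinct $x_1,\dots,x_n\in Y$ such that $x_k\notin f(\{x_i,x_j\})$ whenever $i,j,k$ are distinct.
\end{proposition}

\begin{proof}
Choose successively disjoint sets $Y_1,\dots,Y_n\subseteq Y$ of cardinality~$\aleph_1$ such that $Y_k$ misses $f(s)$ for all $s\in[Y_1\cup\dots\cup Y_{k-1}]^2$. We pick $x_j\in Y_j$ for $j=n,n-1,\dots,1$, each time shrinking the sets $Y_i$, $i<j$, to uncountable subsets.

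At step~$j$, put $g(z)=\bigcup_{k>j}f(\{z,x_k\})$ for $z\in Y_1\cup\dots\cup Y_j$. For each $i<j$, only finitely many points lie in $g(z)$ for all but countably many $z\in Y_i$, since otherwise some $g(z)$ would be infinite. Pick $x_j\in Y_j$ different from all these points, and replace each $Y_i$, $i<j$, by the uncountable set
\[
\{z\in Y_i\mid x_j\notin g(z)\text{ and }z\notin g(x_j)\}.
\]
For $i<j<k$, this ensures $x_j\notin f(\{x_i,x_k\})$ and $x_i\notin f(\{x_j,x_k\})$. The choice of~$Y_k$ ensures $x_k\notin f(\{x_i,x_j\})$.
\end{proof}

Fix an integer $n\ge3$, and let $L$ be the free lattice in~$\cM_n^{0,1}$ on a set~$X$ of cardinality~$\aleph_2$. Let $B$ be a lattice such that
\begin{equation}\label{E:B}
\Con B\cong\Con L,\quad\text{and the simple quotients of $B$ have bounded finite length.}
\end{equation}
We fix such an isomorphism. An \emph{assignment} is a map $\tau\colon X\to M_n$. It extends to a $0,1$-homomorphism $\bar\tau\colon L\to M_n$, and we let $\theta_\tau$ be the congruence of~$B$ that corresponds to $\ker\bar\tau$. Call $\tau$ \emph{two-valued} if its values lie in $\{0,1\}$. In that case $\theta_\tau$ is a coatom of $\Con B$, and distinct two-valued assignments give distinct coatoms, since the same is true in $\Con L$.

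\begin{lemma}\label{L:support}
For all $a,b\in B$ there is a finite set $\supp(a,b)\subseteq X$ such that the truth of $(a,b)\in\theta_\tau$ depends only on the restriction of~$\tau$ to $\supp(a,b)$.
\end{lemma}

\begin{proof}
Being compact, $\Theta(a,b)$ corresponds to a congruence of~$L$ generated by finitely many pairs $(s_i,t_i)$. Then $(a,b)\in\theta_\tau$ if and only if $\bar\tau(s_i)=\bar\tau(t_i)$ for all~$i$. Take the generators that occur in terms for the $s_i$ and the~$t_i$.
\end{proof}

\begin{lemma}\label{L:prime}
There are $u<v$ in~$B$, a finite set $S\subseteq X$, and a two-valued assignment~$\sigma$ vanishing outside~$S$, such that every assignment~$\tau$ that agrees with~$\sigma$ on~$S$ satisfies:
\begin{enumerate}
\item $u/\theta_\tau<v/\theta_\tau$;
\item $u/\theta_\tau\prec v/\theta_\tau$ if $\tau$ is two-valued.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the two-valued assignments, choose $\sigma$ such that the simple lattice $B/\theta_\sigma$ has the greatest length, say~$\ell$. Lift a chain of length~$\ell$ to a chain $c_0<\dots<c_\ell$ of~$B$. Put $u=c_0$, $v=c_1$, and $S=\bigcup_{i<\ell}\supp(c_i,c_{i+1})$. If $\tau$ agrees with~$\sigma$ on~$S$, then the $c_i$ still form a chain of length~$\ell$ modulo~$\theta_\tau$. If $\tau$ is also two-valued, then $\lh(B/\theta_\tau)\le\ell$, so this chain cannot be refined. This proves (1) and~(2). Neither statement involves the values of~$\sigma$ outside~$S$, so we may reset these to~$0$.
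\end{proof}

\begin{theorem}\label{T:upper}
If $B$ satisfies~\eqref{E:B}, then $M_n$ embeds into a quotient of~$B$.
\end{theorem}

\begin{proof}
Take $u$, $v$, $S$, $\sigma$ from Lemma~\ref{L:prime}. For $x\in X-S$, let $\sigma_x$ be obtained from~$\sigma$ by changing the value at~$x$ from $0$ to~$1$. Write $\theta=\theta_\sigma$ and $\theta_x=\theta_{\sigma_x}$. Each of these congruences splits $[u,v]$ into exactly two classes, that of~$u$ and that of~$v$.

As $\theta$ and $\theta_x$ are distinct coatoms, there is a finite sequence from $u$ to~$v$ with every step in $\theta\cup\theta_x$. Applying $t\mapsto(t\vee u)\wedge v$ moves it into $[u,v]$. So $\theta$ and $\theta_x$ cannot agree on $[u,v]$: some $b_x\in[u,v]$ is congruent to~$u$ modulo exactly one of them. Choose $Y\subseteq X-S$ of cardinality~$\aleph_2$ such that all $b_x$, $x\in Y$, lie in the same $\theta$-class. Apply Proposition~\ref{P:free} to the map
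\[
f(\{x,y\})=Y\cap\bigl(\supp(u,b_x)\cup\supp(u,b_y)\cup\supp(u,b_x\wedge b_y)\cup\supp(v,b_x\vee b_y)\bigr)
\]
to obtain $x_1,\dots,x_n$. Abbreviate $b_{x_i}$, $\sigma_{x_i}$, $\theta_{x_i}$ to $b_i$, $\sigma_i$, $\theta_i$.

Let $i\ne j$. Since $n\ge3$ there is a third index~$k$, and $x_i\notin f(\{x_j,x_k\})$ gives $x_i\notin\supp(u,b_j)$. Hence
\[
(u,b_j)\in\theta_i\iff(u,b_j)\in\theta\iff(u,b_i)\in\theta\iff(u,b_i)\notin\theta_i.
\]
So, modulo~$\theta_i$, one of $b_i$, $b_j$ is~$u$ and the other is~$v$. By symmetry the same holds modulo~$\theta_j$. Therefore the relations
\begin{equation}\label{E:Mn}
b_i\wedge b_j\equiv u,\qquad b_i\vee b_j\equiv v
\end{equation}
hold modulo $\theta_i\cap\theta_j$.

Let $\tau_{i,j}$ send $x_i$ to~$a_i$ and $x_j$ to~$a_j$, and agree with~$\sigma$ elsewhere. Its values lie in the square $\{0,a_i,a_j,1\}$, and its composites with the two projections of that square are $\sigma_i$ and~$\sigma_j$. Thus $\theta_{\tau_{i,j}}=\theta_i\cap\theta_j$.

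Now let $\tau$ send every $x_k$ to~$a_k$, and agree with~$\sigma$ elsewhere. It differs from $\tau_{i,j}$ only at the points $x_k$ with $k\ne i,j$, which lie in $Y-f(\{x_i,x_j\})$. By Lemma~\ref{L:support}, the relations~\eqref{E:Mn} hold modulo~$\theta_\tau$, and this for all $i\ne j$. So $0\mapsto u$, $a_i\mapsto b_i$, $1\mapsto v$ induces a homomorphism $M_n\to B/\theta_\tau$. It is not constant, by Lemma~\ref{L:prime}(1). As $M_n$ is simple, it is an embedding.
\end{proof}

\begin{corollary}\label{C:upper}
Let $\cW$ be a variety of lattices whose simple members have bounded finite length, for instance a finitely generated one. If $3\le n<\omega$ and $M_n\notin\cW$, then $\crit{\cM_n^{0,1}}{\cW}\le\aleph_2$.
\end{corollary}

\begin{proof}
We have $\card\Conc L\le\aleph_2$, and by Theorem~\ref{T:upper} no $B\in\cW$ satisfies $\Con B\cong\Con L$.
\end{proof}

It remains to decide which $M_n$ lie in the varieties of interest. The first paragraph of the next proof is an easy case of a theorem of Davey and Sands~\cite{DaSa}.

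\begin{lemma}\label{L:which}
Let $n,m\ge3$ and $k\ge2$ be integers, and let $F$ be a finite field with $q$ elements. Then $M_n\in\Var(\Sub F^k)$ if and only if $n\le1+q^{\lfloor k/2\rfloor}$, and $M_n\in\cM_{m,m}$ if and only if $n\le m$.
\end{lemma}

\begin{proof}
Let $M_n\in\Var(N)$ with $N$ finite and modular. By J\'onsson's Lemma, there is a homomorphism~$\pi$ from a sublattice of~$N$ onto~$M_n$. Let $u$ be the largest preimage of~$0$, and let $v$ be the least preimage of~$1$ above~$u$. If $\pi(c_i)=a_i$ and $b_i=(c_i\vee u)\wedge v$, then $b_i\wedge b_j=u$ and $b_i\vee b_j=v$ for $i\ne j$.

It follows that $\lh[u,b_i]+\lh[u,b_j]=\lh[u,v]$ for $i\ne j$. As $n\ge3$, all $[u,b_i]$ have the same length~$t\ge1$, and $2t\le\lh(N)$. If $N=M_{m,m}$, then $t=1$, and no element has more than $m$ upper covers, so $n\le m$. If $N=\Sub F^k$, then counting the nonzero vectors of $v/u$ gives $n(q^t-1)\le q^{2t}-1$, so $n\le1+q^t\le1+q^{\lfloor k/2\rfloor}$.

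Conversely, $M_m$ is a sublattice of~$M_{m,m}$. If $F'$ is an extension of~$F$ of degree $t=\lfloor k/2\rfloor$, then the $F'$-subspaces of $(F')^2$ form a copy of $M_{1+q^t}$ in $\Sub F^{2t}$, which embeds into $\Sub F^k$.
\end{proof}

\begin{corollary}\label{C:values}
Let $E$ and $F$ be finite fields and let $2\le k<\omega$. Then $\crit{\cV}{\cW}=\aleph_2$ in each of the following cases:
\begin{enumerate}
\item $\cV=\cM_n$ and $\cW=\Var(\Sub F^k)$, where $2+(\card F)^{\lfloor k/2\rfloor}\le n\le\omega$;
\item $\cV=\Var(\Sub E^k)$ and $\cW=\Var(\Sub F^k)$, where $\card E>\card F$;
\item $\cV=\cM_n$ and $\cW$ is $\cM_m$ or $\cM_{m,m}$, where $3\le m<n\le\omega$;
\item $\cV=\cM_\omega$ and $\cW$ is a finitely generated lattice variety containing~$M_3$.
\end{enumerate}
The value is also $\aleph_2$ for every pair in $\{\cV,\cV^0,\cV^{0,1}\}\times\{\cW,\cW^0\}$, and for $(\cV^{0,1},\cW^{0,1})$.
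\end{corollary}

\begin{proof}
In each case $\cW$ is finitely generated and $M_r\in\cV-\cW$ for some integer $r\ge3$. This follows from Lemma~\ref{L:which} in cases (1)--(3), and from J\'onsson's Lemma in case~(4). So $\crit{\cV^{0,1}}{\cW}\le\aleph_2$ by Corollary~\ref{C:upper}.

For $r\ge3$, the lattices $M_\omega$ and $M_r$ satisfy the same identities in $r$ variables, so every $r$-generated member of~$\cM_\omega$ lies in~$\cM_r$. Hence $\cV$ is locally finite in all four cases. By J\'onsson's Lemma, its finite simple members have length at most~$k$ in case~(2), and at most two otherwise. Apply Theorem~\ref{T:lower} with $\Sub F^k$ in case~(2), and with $\Sub\mathbb{F}_2^2\cong M_3\in\cW$ otherwise. We obtain $\crit{\cV}{\cW^0}\ge\aleph_2$ and $\crit{\cV^{0,1}}{\cW^{0,1}}\ge\aleph_2$.

A critical point can only increase when the first class shrinks or the second one grows. So these three inequalities give all the stated values.
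\end{proof}

For $k=3$, cases (1) and~(2) are Corollaries~4.20 and~4.21 of~\cite{G2}. Case~(3) gives its Corollaries~3.12 and~4.17, and case~(4) is its Theorem~4.24. Its Theorem~4.16 is immediate from Corollary~\ref{C:upper} and Theorem~\ref{T:lower}.

\end{document}
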